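\documentclass{scrartcl}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries A short proof of the rate of convergence of an
over-parametrized deep neural network regression estimate learned by
gradient descent\par}
\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}
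\vspace{0.5cm}

\noindent\textbf{Abstract}\\

\noindent
Kohler proved that a linear combination of many randomly initialized deep
logistic networks, trained by gradient descent, estimates a $(p,C)$--smooth
regression function with expected $L_2$ error of order
$n^{-2p/(2p+d)+\epsilon}$. We give a short, self-contained proof of this
theorem. No approximating deep network is constructed. Instead we observe
that, on an event of fixed positive probability, a random subnetwork acts like
a single neuron, so that Fourier inversion provides the outer weights. The
proof works for every depth and width, needs only $n^6$ subnetworks, and
replaces $n^\epsilon$ by a power of $\log n$.

\section{Introduction}

\subsection{Scope of this paper}
The neural networks used in practice often have more weights than there are
observations, and they are fitted by gradient descent from a random starting
point. An error bound for such a procedure must explain why the network can
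approximate the target, why gradient descent finds a good approximation, and
why the result does not overfit. Kohler (2026) settled all three points for
smooth regression functions of arbitrary order $p\geq 1/2$. The purpose of this
paper is to prove his theorem, for the same estimate, by a much shorter
argument.

\subsection{Nonparametric regression}
Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be independent and identically
distributed with values in $\R^d\times\R$ and $\EXP Y^2<\infty$. From the $n$
observations $(X_i,Y_i)$ we want to recover the regression function
$m(x)=\EXP\{Y|X=x\}$. An estimate $m_n$ is judged by its $L_2$ error
$\int|m_n(x)-m(x)|^2\PROB_X(dx)$. This is its excess prediction error, since
\begin{equation}\label{eq:excess}
\EXP|f(X)-Y|^2-\EXP|m(X)-Y|^2=\int|f(x)-m(x)|^2\,\PROB_X(dx)
\end{equation}
for every square integrable $f$. See Gy\"orfi et al. (2002) for background.

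\subsection{Rate of convergence}
Smoothness is measured on the H\"older scale.

\begin{definition}
Write $p=q+s$ with $q\in\N_0$ and $s\in(0,1]$, and let $C>0$. We call
$m:\R^d\to\R$ $(p,C)$--smooth if its partial derivatives of order $q$ exist and
each of them, say $h$, satisfies $|h(x)-h(z)|\leq C\|x-z\|^s$ for all
$x,z\in\R^d$.
\end{definition}

By Stone (1982), the minimax rate for such functions is $n^{-2p/(2p+d)}$.

\subsection{Least squares neural network estimates}
Exact minimizers of the empirical $L_2$ risk over suitable classes of deep
networks attain this rate up to logarithmic factors, and they attain faster
rates if $m$ is a composition of functions of few variables (Bauer and Kohler
(2019), Schmidt-Hieber (2020), Kohler and Langer (2021)). These results leave
open how to compute the minimizer.

\subsection{Learning of neural network estimates}
A small training error alone does not make an over-parametrized network a good
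estimate (Kohler and Krzy\.zak (2021)), so the training procedure has to enter
the analysis. For linear combinations of many small deep networks trained by
gradient descent, Kohler and Krzy\.zak (2025a) and Drews and Kohler (2023)
obtained a nearly optimal rate for $p=1/2$. Kohler (2026) reached all
$p\geq1/2$.

The longest part of his proof concerns approximation. He writes a piecewise
Taylor polynomial of $m$ as a sum over orthants, smooths the indicator
functions, builds networks for monomials and products, and assembles them into
subnetworks with bounded weights. He then shows that each of these subnetworks
is matched, weight by weight, by one of the random initial subnetworks. The
last step requires a number of subnetworks which is a very high power of $n$.

\subsection{Main results}
We prove that Kohler's estimate has expected $L_2$ error at most a constant
times
\[
(\log n)^{2d+3}\cdot n^{-\frac{2p}{2p+d}},
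\]
for every $p>0$, every depth and width, and any polynomial number $K_n\geq n^6$
of subnetworks.

The main simplification is that the construction and the matching just
described are both omitted. With a probability that does not depend on $n$, all
but one of the neurons in the first layer of a subnetwork are switched off by
their biases, and all hidden weights are positive. The subnetwork is then, up to
a negligible error, an increasing function of a single linear form. Averaging
it against an oscillating function of the remaining bias produces a plane wave,
and plane waves add up to $m$. In this way $m$ becomes approximately an
expectation with respect to the initial distribution itself. Suitable outer
weights are then given by a formula, and their quality follows from the
variance of a sample mean.

The other two parts are short as well. For the optimization we use convexity in
the outer weights, so the network need not be linearized. For the
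generalization we use that the network is holomorphic in a strip. This replaces
the bounds on derivatives of high order and the VC theory by Cauchy's estimate
and a union bound. Apart from textbook analysis and probability, everything we
use is proved below.

\subsection{Discussion of related results}
Kohler's method has since been developed further. Kohler and Krzy\.zak (2025b)
choose the stepsize from the data. Kohler, Krzy\.zak and Molinero R\"omer
(2026a) treat dependent data and designs on manifolds, allow all $p>0$, and
shorten the analysis of gradient descent. The same authors (2026b) obtain the
optimal rate up to a factor $(\log n)^{4dL+3}$ for randomly pruned networks of
depth $L$, so a logarithmic loss is already known for a related estimate. Both
of the latter papers linearize the network, and both keep conditions on depth
and width, together with a network size whose exponent grows with them.

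Most of our tools are known. The localization of the iterates in
Lemma~\ref{le1} is due to Braun et al. (2024). Convexity in the outer weights
was used by Drews and Kohler (2023), and the way we combine it with the descent
inequality is standard in convex optimization; it also appears in Lemma~2 of
Kohler, Krzy\.zak and Molinero R\"omer (2026a). Lemma~\ref{le3} is a classical
Jackson-type estimate (cf. Nikol'skii (1975)). Plane waves were represented by
shifted neurons in Irie and Miyake (1988), and Funahashi (1989) made this
applicable to sigmoids by taking the difference of two shifts. Sampling from an
integral representation goes back to Barron (1993) and, for a prescribed
distribution, to work on random features such as Rahimi and Recht (2008).
Fourier methods were applied to random \emph{shallow} sigmoidal networks by
Braun et al. (2024) and by Fu and Wang (2026), who also start from a frequency
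cutoff and obtain nearly optimal Sobolev approximation rates. The counting
argument in Lemma~\ref{le5} is the one for analytic functions in Kolmogorov and
Tikhomirov (1961). Lemma~\ref{le6} is a finite version of the inequality of Lee,
Bartlett and Williamson (1996). The idea of controlling an over-parametrized
network through its smoothness is taken from Kohler and Krzy\.zak (2025a).

Our contribution is the reduction of a random deep subnetwork to one neuron in
Lemma~\ref{le4}, which we have not seen elsewhere, and the resulting proof.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the Euclidean scalar product,
$\|\cdot\|$ for the Euclidean norm and the corresponding operator norm, and
$\|f\|_2^2=\int|f|^2d\PROB_X$. Truncation at level $\beta$ is denoted by
$T_\beta z=\max\{-\beta,\min\{\beta,z\}\}$, the imaginary unit by $\ii$, and
the Fourier transform by
$\hat f(\omega)=\int f(x)e^{-\ii\langle\omega,x\rangle}dx$. The letter $c$
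stands for positive constants which may change from line to line. They, and the
constants in $O(\cdot)$, depend only on the distribution of $(X,Y)$ and on the
fixed parameters of Theorem~\ref{th1}, never on $n$.

\subsection{Outline}
Section~\ref{se2} defines the estimate and states the theorem.
Section~\ref{se3} contains the proof.

\section{Estimation of a $(p,C)$--smooth regression function}\label{se2}

We describe the estimate of Kohler (2026) with fewer indices. Let
$\sigma(y)=1/(1+e^{-y})$ and $L,r,K_n\in\N$. A subnetwork of depth $L$ and
width $r$ has a weight vector $\theta=(v_1,b_1,\dots,v_r,b_r,u)$, consisting of
the \emph{input weights} $v_j\in\R^d$, $b_j\in\R$ and the \emph{hidden weights}
$u=(u^{(l)}_{j,i})$. Its output is $g(\theta,x)=g_1^{(L)}$, where for
$j=1,\dots,r$ and $l=2,\dots,L$
\[
g_j^{(1)}=\sigma(\langle v_j,x\rangle+b_j),\qquad
g_j^{(l)}=\sigma\Big(\sum_{i=1}^r u^{(l)}_{j,i}\,g_i^{(l-1)}
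+u^{(l)}_{j,0}\Big).
\]
The full network combines $K_n$ subnetworks by means of \emph{outer weights}
$a_k\in\R$:
\[
f_\bw(x)=\sum_{k=1}^{K_n}a_k\,g(\theta_k,x),\qquad
\bw=(\ba,\bt),\quad \ba=(a_k)_k,\quad \bt=(\theta_k)_k .
\]
Training starts at $\bw^{(0)}=(0,\bt^{(0)})$. The components of $\bt^{(0)}$ are
independent of each other and of the data. Hidden weights are uniform on
$[-c_1,c_1]$, and input weights are uniform on $[-A_n,A_n]$, where
\[
A_n=c_2\cdot(\log n)\cdot n^{\frac{1}{2p+d}}.
\]
All weights are then updated by
\begin{equation}\label{eq:gd}
\bw^{(t+1)}=\bw^{(t)}-\lambda_n\nabla F_n(\bw^{(t)})
\qquad(t=0,\dots,t_n-1),
\end{equation}
where $F_n(\bw)=\frac1n\sum_{i=1}^n|f_\bw(X_i)-Y_i|^2$. The estimate is
$m_n=T_{\beta_n}f_{\bw^{(t_n)}}$, and the remaining parameters are
\[
\beta_n=c_3\log n,\qquad \lambda_n=\frac{c_5}{nK_n^3},\qquad
t_n=\Big\lceil c_6\frac{K_n^3}{\beta_n}\Big\rceil .
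\]

\begin{theorem}\label{th1}
Suppose that $X$ has bounded support, that $\EXP e^{c_4Y^2}<\infty$ for some
$c_4>0$, and that $m$ is $(p,C)$--smooth for some $p,C>0$. Let $L,r\in\N$ and
$c_1,c_2,c_3,c_5,c_6>0$ be arbitrary, and suppose that for some $\kappa$ and all
large $n$
\begin{equation}\label{eq:K}
n^6\leq K_n\leq n^\kappa .
\end{equation}
Then there is a constant $c_7$ such that for all $n\geq2$
\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)
\leq c_7\cdot(\log n)^{2d+3}\cdot n^{-\frac{2p}{2p+d}} .
\]
\end{theorem}

\noindent\textbf{Remark 1.} Theorem~1 of Kohler (2026) gives the rate
$n^{-2p/(2p+d)+\epsilon}$ for every $\epsilon>0$. It assumes in addition that
$p\geq1/2$, $c_3c_4\geq2$, $c_1$ and $c_2$ are large,
$L=\lceil\log_2(q+d)\rceil+1$ and $r=2\lceil(2p+d)^2\rceil$. In place of
(\ref{eq:K}) it requires
\[
K_n/n^\kappa\to0\quad\mbox{and}\quad
K_n/n^{4r(r+1)(L-1)+r(4d+6)+6}\to\infty ,
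\]
which implies (\ref{eq:K}). Since $(\log n)^{2d+3}=O(n^\epsilon)$, his theorem
is contained in the one above.

\medskip
\noindent\textbf{Remark 2.} The case $L=1$ is included, so depth is not needed
for this rate. Our argument does not address Kohler's question about
hierarchical composition models.

\section{Proof of Theorem \ref{th1}}\label{se3}

We treat optimization, approximation and generalization in turn and then
combine them. Fix $R\geq1$ with $X\in S=[-R,R]^d$ almost surely. The $L_2$ error
never exceeds $(\beta_n+\sup_S|m|)^2$, so finitely many $n$ can be absorbed in
$c_7$. We therefore assume throughout that $n$ is large, and we write
$K,A,\beta,\lambda$ for $K_n,A_n,\beta_n,\lambda_n$. In particular (\ref{eq:K})
holds, $A\geq2$ and $1\leq\beta\leq K$.

Separating the first layer from the others gives
\begin{equation}\label{eq:H}
g(\theta,x)=H\big(u,\sigma(\langle v_1,x\rangle+b_1),\dots,
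\sigma(\langle v_r,x\rangle+b_r)\big)
\end{equation}
with an infinitely differentiable function $H$ that does not depend on $n$. (If
$L=1$, then $u$ is empty and $H(u,z)=z_1$.) We only evaluate $H(u,z)$ for hidden
weights in $[-c_1-1,c_1+1]$ and $z\in[0,1]^r$. On this compact set its first and
second derivatives are bounded by $c$.

\subsection{Neural network optimization}

The first lemma says that gradient descent stays near its starting point and
competes with every short vector of outer weights.

\begin{lemma}\label{le1}
Let $F(\ba,\bt)\geq0$ be twice continuously differentiable and convex in $\ba$.
Define $\bw^{(t)}=(\ba^{(t)},\bt^{(t)})$ by (\ref{eq:gd}) with $F$ in place of
$F_n$, starting from $\bw^{(0)}=(0,\bt^{(0)})$. Let $B$ be the closed unit ball
around $\bw^{(0)}$, and assume
\[
\lambda\sup_B\|\nabla F\|\leq\tfrac12,\qquad
\lambda\sup_B\|\nabla^2F\|\leq1,\qquad
8\lambda t_nF(\bw^{(0)})\leq1 .
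\]
Then $\bw^{(t_n)}\in B$, and for every $\ba^*$
\[
F(\bw^{(t_n)})\leq\max_{\|\bt-\bt^{(0)}\|\leq1}F(\ba^*,\bt)
+\frac{\|\ba^*\|^2}{2\lambda t_n}.
\]
\end{lemma}

\begin{proof}
Let $t<t_n$ and suppose that $\bw^{(0)},\dots,\bw^{(t)}$ lie within distance
$1/2$ of $\bw^{(0)}$. For $j\leq t$ the step from $\bw^{(j)}$ to $\bw^{(j+1)}$
has length at most $1/2$ and hence stays in $B$. So Taylor's formula gives
\begin{equation}\label{eq:descent}
\lambda\|\nabla F(\bw^{(j)})\|^2\leq2\big(F(\bw^{(j)})-F(\bw^{(j+1)})\big).
\end{equation}
By the Cauchy--Schwarz inequality and $F\geq0$,
\[
\|\bw^{(t+1)}-\bw^{(0)}\|^2
\leq t_n\lambda^2\sum_{j=0}^t\|\nabla F(\bw^{(j)})\|^2
\leq2\lambda t_nF(\bw^{(0)})\leq\tfrac14 .
\]
By induction all iterates lie in $B$, and (\ref{eq:descent}) holds for all
$j<t_n$. Convexity in $\ba$ and (\ref{eq:descent}) now yield
\begin{align*}
\|\ba^{(j+1)}-\ba^*\|^2-\|\ba^{(j)}-\ba^*\|^2
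&=2\lambda\langle\nabla_\ba F(\bw^{(j)}),\ba^*-\ba^{(j)}\rangle
+\lambda^2\|\nabla_\ba F(\bw^{(j)})\|^2\\
&\leq2\lambda\big(F(\ba^*,\bt^{(j)})-F(\bw^{(j+1)})\big).
\end{align*}
Sum over $j<t_n$, and use $\ba^{(0)}=0$ and
$F(\bw^{(j+1)})\geq F(\bw^{(t_n)})$.
\end{proof}

The stepsize of our estimate is so small that crude bounds verify these
assumptions.

\begin{lemma}\label{le2}
If $X_i\in S$ and $|Y_i|\leq\beta$ for $i=1,\dots,n$, then
$\|\bw^{(t_n)}-\bw^{(0)}\|\leq1$, and for every $\ba^*\in\R^K$
\[
F_n(\bw^{(t_n)})\leq\Big(1+\frac1n\Big)F_n(\ba^*,\bt^{(0)})
+c\,n(\log n)\|\ba^*\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\bw\in B$ and $x\in S$. Since $\sigma'$ and $\sigma''$ are bounded,
(\ref{eq:H}) shows that the first and second partial derivatives of
$g(\theta_k,x)$ with respect to $\theta_k$ are bounded by $c$, however large the
input weights are. As $|a_k|\leq1$, the same holds for the partial derivatives
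of $f_\bw(x)$ with respect to $\bw$, and $|f_\bw(x)|\leq K$. Hence the first and
second partial derivatives of $F_n$ are bounded by $cK$. There are at most $cK$
weights, so $\|\nabla F_n\|$ and $\|\nabla^2F_n\|$ are at most $cK^2$ on $B$.
Now $\lambda K^2\to0$, $F_n(\bw^{(0)})\leq\beta^2$, and $\lambda t_n$ is of
exact order $1/(n\beta)$. Moreover $F_n$ is convex in $\ba$. Thus
Lemma~\ref{le1} applies for large $n$, and $1/(2\lambda t_n)\leq c\,n\log n$.

If $\|\bt-\bt^{(0)}\|\leq1$, then
\[
|f_{(\ba^*,\bt)}(x)-f_{(\ba^*,\bt^{(0)})}(x)|
\leq c\sum_{k=1}^K|a_k^*|\,\|\theta_k-\theta_k^{(0)}\|\leq c\|\ba^*\| .
\]
With $(y+z)^2\leq(1+1/n)y^2+(n+1)z^2$ we get
$F_n(\ba^*,\bt)\leq(1+1/n)F_n(\ba^*,\bt^{(0)})+c\,n\|\ba^*\|^2$, which
completes the proof.
\end{proof}

\subsection{Neural network approximation}

We first approximate $m$ by plane waves of bounded frequency.

\begin{lemma}\label{le3}
For every $N>0$ there is a continuous $\gamma:\R^d\to\mathbb{C}$ which vanishes
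outside $[-N,N]^d$ and satisfies, with $c$ independent of $N$,
\[
|\gamma|\leq c\qquad\mbox{and}\qquad
\sup_{x\in S}\Big|\int\gamma(\omega)e^{\ii\langle\omega,x\rangle}d\omega
-m(x)\Big|\leq cN^{-p}.
\]
\end{lemma}

\begin{proof}
Fix a Schwartz function $\Phi$ such that $\hat\Phi$ vanishes outside $[-1,1]^d$
and equals one near the origin. Then $\int P(y)\Phi(y)dy=P(0)$ for every
polynomial $P$. Put $m_0=m\cdot1_{[-R-1,R+1]^d}$ and
$\gamma(\omega)=(2\pi)^{-d}\hat m_0(\omega)\hat\Phi(\omega/N)$. This function
is bounded by $c$ and has the required support.

For $x\in S$ let $P_x$ be the Taylor polynomial of $m$ of degree $q$ at $x$.
Then $|m_0(z)-P_x(z)|\leq c\|z-x\|^p$ for all $z\in\R^d$. For $\|z-x\|\leq1$
this is Taylor's theorem. For $\|z-x\|>1$ it holds because $q\leq p$ and because
$m_0$ and the coefficients of $P_x$ are bounded. By Fourier inversion for
$\Phi$,
\[
\int\gamma(\omega)e^{\ii\langle\omega,x\rangle}d\omega-m(x)
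=\int\big(m_0(x-y/N)-P_x(x-y/N)\big)\Phi(y)\,dy ,
\]
and the right-hand side has modulus at most $cN^{-p}\int\|y\|^p|\Phi(y)|dy$.
\end{proof}

The next lemma is the core of the proof. It expresses $m$ as an average of
random subnetworks.

\begin{lemma}\label{le4}
Let $\theta$ be distributed as $\theta_1^{(0)}$. There is a measurable
real-valued function $\alpha$ with
\[
|\alpha|\leq cA^{d+1}\qquad\mbox{and}\qquad
\sup_{x\in S}\big|\EXP\{\alpha(\theta)g(\theta,x)\}-m(x)\big|\leq cA^{-p}.
\]
\end{lemma}

\begin{proof}
\emph{First step: reduction to one neuron.}
Let $Q=[-\frac{A}{4dR},\frac{A}{4dR}]^d$, so that
$|\langle v,x\rangle|\leq A/4$ for $v\in Q$ and $x\in S$. Let $M$ be the event
that all hidden weights are positive and that
\begin{equation}\label{eq:off}
v_j\in Q\quad\mbox{and}\quad b_j\leq-A/2\qquad(j=2,\dots,r).
\end{equation}
Define
\[
\psi(y)=\EXP\{1_M\cdot H(u,\sigma(y),0,\dots,0)\}\qquad(y\in\R).
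\]
The event (\ref{eq:off}) is independent of $u$ and has probability
$(4(4dR)^d)^{1-r}$, so $\psi$ does not depend on $n$. On $M$ the neurons
$2,\dots,r$ of the first layer have outputs at most
$\sigma(-A/4)\leq e^{-A/4}$ on $S$. Since $(v_1,b_1)$ is independent of the
other weights, (\ref{eq:H}) gives
\begin{equation}\label{eq:ridge}
\EXP\{1_M\cdot g(\theta,x)\,|\,v_1,b_1\}
=\psi(\langle v_1,x\rangle+b_1)+O(e^{-A/4})\qquad(x\in S).
\end{equation}

\emph{Second step: one neuron produces a plane wave.}
For positive hidden weights, $H(u,z,0,\dots,0)$ is strictly increasing in
$z\in[0,1]$, with derivative at most $c$. As $0<\sigma'(y)\leq e^{-|y|}$, the
function $D(y)=\psi(y+1)-\psi(y)$ satisfies $0<D(y)\leq ce^{-|y|}$. Hence
$\hat D$ is continuous with $\hat D(0)>0$, and we can fix $\xi>0$, independent
of $n$, with $\hat D(\xi)\neq0$. Put
\[
\chi(b)=\frac{e^{-\ii\xi b}}{\hat D(\xi)}\cdot1_{[-A/2,A/2]}(b),\qquad
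\eta(b)=\chi(b-1)-\chi(b).
\]
Then $|\eta|\leq c$, and $\eta$ vanishes outside $[-A,A]$. For $|y|\leq A/4$ we
have
\begin{equation}\label{eq:wave}
\int\psi(y+b)\eta(b)\,db=\int D(y+b)\chi(b)\,db=e^{\ii\xi y}+O(e^{-A/4}).
\end{equation}
Indeed, without the indicator in $\chi$ the second integral equals
$e^{\ii\xi y}$, and the indicator only removes points $b$ with $|y+b|>A/4$.

\emph{Third step: superposition.}
Take $\gamma$ from Lemma~\ref{le3} with $N=\xi A/(4dR)$, so that
$\gamma(\xi v)=0$ for $v\notin Q$. Set
\[
\alpha(\theta)=(2A)^{d+1}\,\xi^d\,\re\{\gamma(\xi v_1)\eta(b_1)\}\cdot1_M .
\]
Then $|\alpha|\leq cA^{d+1}$. The pair $(v_1,b_1)$ has density $(2A)^{-d-1}$ on
$[-A,A]^{d+1}$. Applying first (\ref{eq:ridge}) and then (\ref{eq:wave}), we
obtain for $x\in S$
\begin{align*}
\EXP\{\alpha(\theta)g(\theta,x)\}
&=\re\int_Q\xi^d\gamma(\xi v)\int\psi(\langle v,x\rangle+b)\eta(b)\,db\,dv
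+O(A^{d+1}e^{-A/4})\\
&=\re\int\gamma(\omega)e^{\ii\langle\omega,x\rangle}d\omega
+O(A^{d+1}e^{-A/4}).
\end{align*}
By Lemma~\ref{le3} this equals $m(x)+O(A^{-p})$.
\end{proof}

\subsection{Neural network generalization}

Let $\F_n$ consist of all $f_\bw$ whose outer, hidden and input weights are
bounded in absolute value by $1$, $c_1+1$ and $A+1$, respectively. The number of
subnetworks affects the size of this class only through a logarithm.

\begin{lemma}\label{le5}
There is a finite set $\G_n$ of piecewise polynomials on $S$ with
$\log|\G_n|\leq cA^d(\log n)^{d+1}$ such that every $f\in\F_n$ is within $1/n$
of a member of $\G_n$, uniformly on $S$.
\end{lemma}

\begin{proof}
In the strip $|\im\zeta|<\pi/2$ we have $\re e^{-\zeta}>0$. So $\sigma$ is
holomorphic there, with $|\sigma(\zeta)|\leq1$ and
$|\sigma'(\zeta)|=|\sigma(\zeta)\sigma(-\zeta)|\leq1$. In particular
$|\im\sigma(\zeta)|\leq|\im\zeta|$. Put
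\[
\rho=\frac{1}{d(A+1)\,(r(c_1+1))^{L-1}} .
\]
If all coordinates of $x\in\mathbb{C}^d$ have imaginary part in $(-\rho,\rho)$,
then by induction on $l$ the arguments of $\sigma$ in layer $l$ have imaginary
parts of modulus less than $(r(c_1+1))^{l-L}\leq1$. Hence every $f\in\F_n$ is
holomorphic and bounded by $K$ on the set of these $x$.

Partition $S$ into at most $cA^d$ cubes of side at most $\rho$. On a cube with
center $x_0$, Cauchy's estimate gives
\[
f(x)=\sum_{\nu\in\N_0^d}f_\nu z^\nu,\qquad
z=\frac{x-x_0}{\rho}\in\Big[-\frac12,\frac12\Big]^d,\qquad f_\nu\in[-K,K].
\]
Drop the terms with $\max_j\nu_j\geq J$, and round the other $J^d$ coefficients
towards zero to multiples of $2^{-J}$. The error is at most $(dK+1)2^{d-J}$,
which by (\ref{eq:K}) is at most $1/n$ for an integer $J\leq c\log n$. At most
$(2^{J+1}K+1)^{J^d}\leq\exp(c(\log n)^{d+1})$ polynomials can arise on each
cube. Let $\G_n$ consist of all their combinations.
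\end{proof}

For bounded responses, a union bound turns this into an error bound.

\begin{lemma}\label{le6}
Let $(X,\bar Y),(X_1,\bar Y_1),\dots,(X_n,\bar Y_n)$ be independent and
identically distributed with $X\in S$ and $|\bar Y|\leq\beta$. Put
$\bar m(x)=\EXP\{\bar Y|X=x\}$ and
\[
\Delta_n(f)=\frac1n\sum_{i=1}^n
\big(|f(X_i)-\bar Y_i|^2-|\bar m(X_i)-\bar Y_i|^2\big).
\]
Then every estimate $\bar m_n$ with values in $\{T_\beta f:f\in\F_n\}$ satisfies
\[
\EXP\|\bar m_n-\bar m\|_2^2
\leq2\,\EXP\Delta_n(\bar m_n)+c\,\frac{A^d(\log n)^{d+3}}{n}.
\]
\end{lemma}

\begin{proof}
For a fixed $f$ with $|f|\leq\beta$ let
$Z=|f(X)-\bar Y|^2-|\bar m(X)-\bar Y|^2$. Then $\EXP Z=\|f-\bar m\|_2^2$,
$|Z|\leq4\beta^2$ and $|Z|\leq4\beta|f(X)-\bar m(X)|$, whence
$\EXP Z^2\leq16\beta^2\EXP Z$. With $\delta=1/(32\beta^2)$, the inequality
$e^{-y}\leq1-y+y^2$ for $|y|\leq1$ gives
$\EXP e^{-\delta Z}\leq1-\frac\delta2\EXP Z\leq e^{-\delta\EXP Z/2}$. By
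independence,
\[
\EXP\exp\Big(\frac{n\delta}{2}\,W(f)\Big)\leq1,\qquad\mbox{where }
W(f)=\|f-\bar m\|_2^2-2\Delta_n(f).
\]
Summing over $\G_n$ and using Jensen's inequality, we find
\[
\EXP\max_{h\in\G_n}W(T_\beta h)\leq\frac{64\beta^2\log|\G_n|}{n}.
\]
By Lemma~\ref{le5}, $\bar m_n$ is within $1/n$ of some $T_\beta h$ with
$h\in\G_n$, and then $W(\bar m_n)\leq W(T_\beta h)+12\beta/n$. The assertion
follows from the bound on $\log|\G_n|$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\emph{First step: reduction to bounded responses.}
Put $\bar Y=T_\beta Y$, $\bar Y_i=T_\beta Y_i$ and
$\bar m(x)=\EXP\{\bar Y|X=x\}$. Let $\bar m_n$ be the estimate computed from
the data $(X_i,\bar Y_i)$ with the same initial weights. The moment condition on
$Y$ implies
\[
\EXP\{(1+Y^2)1_{\{|Y|>\beta\}}\}\leq c\,e^{-c_4\beta^2/2}\leq c/n^3 .
\]
Hence $\|\bar m-m\|_2^2\leq\EXP|\bar Y-Y|^2\leq c/n^3$, and $m_n=\bar m_n$
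outside an event of probability at most $c/n^2$. Since
$\|m_n-m\|_2^2\leq c\beta^2$ always holds,
\begin{equation}\label{eq:trunc}
\EXP\|m_n-m\|_2^2\leq2\,\EXP\|\bar m_n-\bar m\|_2^2+c/n .
\end{equation}
From now on $F_n$ and $\bw^{(t)}$ refer to the truncated data.

\medskip
\emph{Second step: choice of the outer weights.}
With $\alpha$ from Lemma~\ref{le4}, set $a_k^*=\alpha(\theta_k^{(0)})/K$ and
$f^*=f_{(\ba^*,\bt^{(0)})}$. Because $(d+1)/(2p+d)<2$ and $K\geq n^6$,
\begin{equation}\label{eq:small}
\|\ba^*\|^2\leq c\,\frac{A^{2d+2}}{K}\leq\frac{c}{n^2\log n}.
\end{equation}
For each $x\in S$, $f^*(x)$ is the mean of $K$ independent copies of
$\alpha(\theta)g(\theta,x)$. Its variance is at most $cA^{2d+2}/K\leq c/n$, and
by Lemma~\ref{le4} its expectation is within $cA^{-p}$ of $m(x)$. Together with
the bound on $\|\bar m-m\|_2$ this shows
\begin{equation}\label{eq:approx}
\EXP\|f^*-\bar m\|_2^2\leq cA^{-2p}+c/n .
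\end{equation}

\emph{Third step: conclusion.}
Let $V=\EXP|\bar m(X)-\bar Y|^2\leq\EXP Y^2$. As $f^*$ is independent of the
data, (\ref{eq:excess}) applied to $(X,\bar Y)$ gives
$\EXP F_n(\ba^*,\bt^{(0)})=V+\EXP\|f^*-\bar m\|_2^2$. Truncating the network at
$\beta$ does not increase its distance to any $\bar Y_i$. Therefore
Lemma~\ref{le2}, (\ref{eq:small}) and (\ref{eq:approx}) yield
\[
\EXP\Delta_n(\bar m_n)\leq\EXP F_n(\bw^{(t_n)})-V
\leq\frac Vn+2\,\EXP\|f^*-\bar m\|_2^2+\frac cn\leq cA^{-2p}+\frac cn .
\]
Lemma~\ref{le2} also shows that $f_{\bw^{(t_n)}}\in\F_n$. So Lemma~\ref{le6}
applies, and with (\ref{eq:trunc}) we arrive at
\[
\EXP\|m_n-m\|_2^2\leq c\Big(A^{-2p}+\frac{A^d(\log n)^{d+3}}{n}\Big).
\]
Inserting $A=c_2(\log n)\,n^{1/(2p+d)}$ proves the theorem. \hfill$\Box$

\end{document}
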